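# Free exponentials without positivity: coherent Banach spaces as a model of linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavnov constructed free exponentials in a category of Banach sequence spaces and regular maps. We remove the basis, the order and the regularity condition, and work in Girard's category of all coherent Banach spaces. Over ℝ we classify all commutative comonoids and compute the free exponential of every object. Over ℂ we construct, on every object, an exponential made of holomorphic functions on the *closed* unit ball, which resolves the boundary problem in Girard's model. We prove that it is the free exponential for all finite-dimensional and all uniformly convex spaces. This also computes the free exponential of every finite-dimensional operator space.

## 1. Introduction

A symmetric monoidal category is *Lafont* if every object $E$ has a cofree commutative comonoid $!E$, called its *free exponential*. A $*$-autonomous Lafont category with products models full classical linear logic [10].

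### Previous results

Slavnov [1] proved that rigged sequence spaces form a Lafont category and described the free exponential by power series. He observed that positivity seems crucial, and asked for coordinate-free and noncommutative versions.

Most later work keeps a basis or an order.

- Crubillé, Ehrhard, Pagani and Tasson [3] proved that probabilistic coherence spaces are Lafont.
- Slavnov [2] built a coordinate-free model from normed positive cones.
- Azevedo de Amorim, Witzman and Kozen [6] treated perfect Banach lattices, without exponentials.
- Geoffroy, Tasson and Walch [5] gave a criterion for freeness. They proved that integrable cones [4], an intuitionistic model, are Lafont, and that Köthe spaces are not.

Without an order, the basic category is that of Girard's coherent Banach spaces [7]. Girard used bounded holomorphic functions on the open unit ball. Maps from open balls to closed balls do not compose, so he had to modify the logic.

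Abstract existence theorems for free exponentials are due to Barr [8], for Chu categories over locally presentable closed categories, and to Lindenhovius and Zamdzhiev [9], for operator spaces. To my knowledge, the free exponential had not been computed for Banach spaces, coherent Banach spaces or operator spaces.

### New results

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $\mathbf{CBS}_{\mathbb K}$ be the category of coherent Banach spaces, recalled in §2. Write $B_E$ for the closed unit ball of $E$. All comonoids are commutative.

A map on a convex set $C$ is *disc-holomorphic* if it is holomorphic on every open affine disc $\zeta\mapsto s+\zeta v$ contained in $C$. Over $\mathbb R$ this condition is vacuous. Define

$$H(C)=\{\text{bounded disc-holomorphic }C\to\mathbb K\},\qquad G(C)=\overline{\operatorname{span}}\{\delta_s:s\in C\}\subseteq H(C)^*,$$

where $H(C)$ has the supremum norm. For open $C$ and $\mathbb K=\mathbb C$, the space $G(C)$ is Mujica's predual of $H^\infty(C)$ [12]. We shall see that $G(C)$ is a comonoid with $\Delta\delta_s=\delta_s\otimes\delta_s$. Let $\operatorname{der}:G(B_E)\to E$ be the map $\delta_s\mapsto s$.

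**Theorem A.** *The functor $S\mapsto\ell^1(S)$ is an equivalence from sets to comonoids in $\mathbf{CBS}_{\mathbb R}$. Hence $\mathbf{CBS}_{\mathbb R}$ is Lafont, with $!E=G(B_E)=\ell^1(B_E)$ for every object $E$.*

**Theorem B.** *Let $\mathbb K=\mathbb C$.*

1. *Disc-holomorphic maps between closed unit balls compose. The assignment $E\mapsto G(B_E)$ is an exponential that makes $\mathbf{CBS}_{\mathbb C}$ a model of full, unmodified linear logic.*
2. *The category $\mathbf{CBS}_{\mathbb C}$ is Lafont.*

**Theorem C.** *Let $E$ be a complex Banach space, $X$ a comonoid in $\mathbf{CBS}_{\mathbb C}$, and $f:X\to E$ a morphism. Assume one of the following:*

- *(a) $E$ is finite-dimensional;*
- *(b) $E$ is uniformly convex;*
- *(c) $\|f\|<1$.*

*Then there is a unique comonoid morphism $g:X\to G(B_E)$ with $\operatorname{der}\circ g=f$. Consequently $G(B_E)$ is the free exponential whenever $E$ is a finite $\ell^\infty$-sum of finite-dimensional and uniformly convex spaces.*

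For uniformly convex $E$, such as $L^p$ with $1<p<\infty$, this gives

$$(!E)^*=H^\infty(\text{open ball})\oplus_\infty\ell^\infty(\text{unit sphere}).\tag{1}$$

The first summand is Girard's space.

**Theorem D.** *Consider operator spaces with complete contractions and the projective tensor product. Every comonoid in this category is a maximal operator space. If $E$ is an operator space that is finite-dimensional or uniformly convex, its free exponential is $\operatorname{MAX}G(B_E)$.*

Theorem B(2) is a soft existence result in the spirit of [8]. The main contributions are the classification and the explicit formulas. I do not know whether $G(B_E)$ is free for every complex Banach space $E$. Also, the theorem of [1] is not a formal special case of these results, since admitting non-regular maps changes the tensor product.

## 2. Preliminaries

### Coherent Banach spaces

An object of $\mathbf{CBS}_{\mathbb K}$ is a Banach space $X$ with a closed subspace $X'\subseteq X^*$ such that $\|x\|=\sup_{a\in B_{X'}}|a(x)|$ for all $x$. A morphism is a linear contraction $f:X\to Y$ with $f^*Y'\subseteq X'$.

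A bounded multilinear form on $X_1\times\dots\times X_n$ is *admissible* if each of its one-variable slices lies in the corresponding $X_i'$. The space $(X_1\otimes\dots\otimes X_n)'$ consists of the admissible forms. The space $X_1\otimes\dots\otimes X_n$ is the completion of the algebraic tensor product in the norm they induce. This category is $*$-autonomous with products [7], by a construction that is the same over both fields. Coproducts of arbitrary families are $(\bigoplus_1X_i,\bigoplus_\infty X_i')$.

We identify a Banach space $E$ with $(E,E^*)$. Banach spaces and contractions then form a full monoidal subcategory, with the projective tensor product. So the formulas of Theorems A and C also hold in that category.

### Comonoids

Let $(X,\Delta,\varepsilon)$ be a comonoid, with iterates $\Delta_n:X\to X^{\otimes n}$. Then $X'$ is a commutative Banach algebra with product $ab=(a\otimes b)\Delta$ and unit $1=\varepsilon$. It acts on $X$ by $a\cdot x=(a\otimes\mathrm{id})\Delta x$, and $b(a\cdot x)=(ab)(x)$.

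The *weak* topology on $X'$ means pointwise convergence on $X$. Since $\Delta_nx$ is a norm limit of finite tensors, we have two facts.

- **(J)** On bounded subsets of $X'$, multiplication is jointly weakly continuous, and $a\mapsto a\cdot x$ is weak-to-norm continuous.
- **(L)** If a bounded net of admissible forms $F_\alpha$ converges pointwise to an admissible form $F$, then $F_\alpha\Delta_n\to F\Delta_n$ weakly.

Coproducts of comonoids are computed on the underlying objects.

**Lemma 1.** *Composition with $\delta$ identifies bounded operators $G(C)\to Y$ isometrically with bounded disc-holomorphic maps $C\to Y$. In particular $G(C)^*=H(C)$. Moreover $G(C\times D)=G(C)\otimes G(D)$.*

*Proof.* The map $\delta$ is bounded, and is disc-holomorphic when tested against the norming space $H(C)$. Hence it is disc-holomorphic. Conversely, let $\varphi:C\to B_Y$ be disc-holomorphic. Testing against $B_{Y^*}$ gives $\|\sum c_j\varphi(s_j)\|\le\|\sum c_j\delta_{s_j}\|$.

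Applying this twice, the bounded bilinear forms on $G(C)\times G(D)$ are the bounded separately disc-holomorphic functions on $C\times D$. By Hartogs' theorem, these are exactly the elements of $H(C\times D)$. ∎

Thus the diagonal of $C$ makes $G(C)$ a comonoid, and the product on $H(C)$ is pointwise.

## 3. A von Neumann inequality

Let $X$ be a comonoid, $E$ a Banach space, and $f:X\to E$ a bounded linear map with $f^*E^*\subseteq X'$. Write a continuous polynomial on $E$ as $P(s)=\sum_kP_k(s,\dots,s)$, with $P_k$ symmetric and $k$-linear. Put

$$P(f)=\sum_kP_k\,f^{\otimes k}\Delta_k\in X',\qquad \mu_x(P)=P(f)(x).$$

By the comonoid laws, $P\mapsto P(f)$ is a unital algebra homomorphism.

For a polynomial $Q$ on $E^n$, let $Q[f](y_1,\dots,y_n)$ be the result of applying $\mu_{y_j}$ in the $j$-th variable, for each $j$. A multihomogeneous term of $Q$ contributes its multilinear form composed with $\bigotimes_jf^{\otimes k_j}\Delta_{k_j}$. So $Q[f]$ is admissible, and

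$$Q[f]\,\Delta_n=(Q\circ\operatorname{diag})(f).\tag{2}$$

Write $\|P\|_C=\sup_C|P|$. Call a bounded set $C\subseteq E$ *spectral* for $f$ if $\|P(f)\|\le\|P\|_C$ for all polynomials $P$. The calculus then extends to uniform limits of polynomials on $C$. Estimating one variable at a time also gives $\|Q[f]\|\le\|Q\|_{C^n}$.

The next lemma uses Slavnov's averaging estimate [1], which turns out not to need positivity. It is related to results of Varopoulos and Kaijser on injective algebras [13].

**Lemma 2.** *The set $f(B_X)$ is spectral for $f$. If $X\ne0$, so is $f(S_\tau)$ for each $0<\tau<1$, where*
$$S_\tau=\{x\in B_X:|1-\varepsilon(x)|\le\tau\}.$$

*Proof.* For $n\ge\deg P$, define an $n$-linear form on $E\oplus\mathbb K$ by

$$U\big((s_j,t_j)_{j\le n}\big)=\sum_k\binom nk^{-1}\sum_{|I|=k}P_k\big((s_i)_{i\in I}\big)\prod_{j\notin I}t_j.$$

The counit laws give $P(f)=U\,(f,\varepsilon)^{\otimes n}\Delta_n$. Thus $\|P(f)\|$ is at most the supremum of $|U|$ over $s_j\in f(B_X)$ and $|t_j|\le1$. By convexity we may take $|t_j|=1$. Since $f(B_X)$ is balanced, we may then take $t_j=1$.

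The $k$-th term of $U$ is now the mean of $P_k(s_{i_1},\dots,s_{i_k})$ over injective tuples of indices. The mean over all tuples is $P_k(\bar s,\dots,\bar s)$, where $\bar s=\frac1n\sum s_j\in f(B_X)$. The proportion of non-injective tuples is at most $k^2/(2n)$. Therefore

$$\|P(f)\|\le\|P\|_{f(B_X)}+\frac1n\sum_kk^2\|P_k\|\,\|f\|^k.$$

Let $n\to\infty$ to obtain the first claim.

If $X\neq0$, then $\varepsilon$ is a nonzero idempotent, so $\|\varepsilon\|=1$ and $S_\tau\ne\emptyset$. Apply the first claim to the map $(f,\varepsilon)$ and the polynomial $P(s)((1+t)/2)^k$, whose value at $(f,\varepsilon)$ is $P(f)$. On $B_X\setminus S_\tau$ we have $|(1+\varepsilon(x))/2|^2\le1-\tau^2/4$. Let $k\to\infty$. ∎

## 4. The structure of comonoids

Let $\mathbb D$ be the closed unit ball of $\mathbb K$, and put

$$h(z)=\frac1{1+\sqrt{1-z}}.$$

This function is a uniform limit of polynomials on $\mathbb D$. It satisfies $h(1)=1$, and $|h|<1$ elsewhere on $\mathbb D$.

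A *projection* is an idempotent in $B_{X'}$. Products of projections are projections. Two projections are *orthogonal* if their product is zero.

**Lemma 3.**

1. *If $e$ is a projection, so is $1-e$, and $\|x\|=\|e\cdot x\|+\|(1-e)\cdot x\|$.*
2. *If $(e_i)$ are pairwise orthogonal projections and $b_i\in B_{X'}$, then $\sum b_ie_i$ converges weakly to an element of $B_{X'}$.*
3. *If $a\in B_{X'}$, then $h(a)^k$ converges weakly to a projection $e$ with $ae=e$.*

*Proof.* (1) For $0<r<1$, the function $(z-r)/(1-rz)$ maps $\mathbb D$ into itself, and its value at $e$ is $e-r(1-e)$. By Lemma 2, letting $r\to1$, the element $u=2e-1$ has norm at most $1$.

The polynomial
$$\Big(\frac{1+u}2\Big)^2b+\Big(\frac{1-u}2\Big)^2c$$
in the variables $u,b,c$ is bounded by $1$ on $\mathbb D^3$. Hence $\|eb+(1-e)c\|\le1$ for all $b,c\in B_{X'}$. Both claims follow, since $X'$ is norming.

(2) By (1), $\sum\|e_i\cdot x\|\le\|x\|$. So the form $F(x,y)=\sum_i(b_ie_i)(x)\,e_i(y)$ and its partial sums have norm at most $1$. Its slices are absolutely convergent series in $X'$, so $F$ is admissible. By (L), $F\Delta=\sum b_ie_i$.

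(3) Put $\sigma=\sqrt{1-z}$, so that $|\arg\sigma|\le\pi/4$. The functions $v_n=\sigma^{1/2}h^{n/2}$ are uniform limits of polynomials on $\mathbb D$ and vanish at $1$. For $z\neq1$,

$$\sum_{n=1}^kv_n^2=1-h^k,\qquad\sum_{n\ge1}|v_n|^2=\frac{|\sigma|}{|1+\sigma|-1}\le\sqrt2.$$

Lemma 2 gives $\|\sum c_nv_n(a)\|\le2^{1/4}\|c\|_2$. Dually, $\|(v_n(a)(x))_n\|_2\le2^{1/4}\|x\|$. Thus

$$F(x,y)=\sum_nv_n(a)(x)\,v_n(a)(y)$$

has uniformly bounded partial sums, and its slices are norm-convergent series in $X'$. By (L), $h(a)^k\to e:=1-F\Delta\in X'$ weakly. By (J), $e$ is a projection. Finally, $(1-z)h^k\to0$ uniformly, so $(1-a)e=0$. ∎

Call $X$ *connected* if $X\neq0$ and its only projections are $0$ and $1$.

**Proposition 4.** *Every comonoid is a coproduct of connected comonoids.*

*Proof.* Let $(e_i)$ be the minimal nonzero projections. They are pairwise orthogonal. By Lemma 3 and (J), $e=1-\sum e_i$ is a projection, and it dominates no minimal nonzero projection. We show that $e=0$.

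Fix $z_1,\dots,z_r\in X$ and $\eta>0$. The function $w(p)=\sum_j\|p\cdot z_j\|$ is additive on orthogonal projections. Every nonzero projection below $e$ can be split repeatedly, so it dominates a nonzero projection $p$ with $w(p)<\eta$. A maximal orthogonal family $(p_\alpha)$ of such projections therefore has sum $e$.

For any choice of signs, $u=\sum\pm p_\alpha$ lies in $B_{X'}$ and satisfies $u^2=e$. For independent random signs, the mean of $\sum_j|u(z_j)|^2$ is

$$\sum_{j,\alpha}|p_\alpha(z_j)|^2\le\eta\sum_j\|z_j\|.$$

Hence $0$ is in the weak closure of $\{u\in B_{X'}:u^2=e\}$. By (J), $e=0$.

Lemma 3 now gives $X=\bigoplus_1e_i\cdot X$ and $X'=\bigoplus_\infty e_iX'$. The comonoid laws give $\Delta(e_i\cdot x)=\big((e_i\cdot)\otimes(e_i\cdot)\big)\Delta x$. So each summand is a comonoid, and it is connected by minimality of $e_i$. ∎

**Lemma 5.** *Let $X$ be connected and $a\in X'$.*

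1. *If $\|a\|\le1$ and $a\ne1$, then $h(a)^k\to0$ weakly.*
2. *If a compact real interval $J$ is spectral for $a$, then $a$ is a scalar.*

*Proof.* Part (1) is immediate from Lemma 3(3).

For (2), the calculus extends to $C(J)$ by the Weierstrass theorem. For $t\in J$, put $u_t=(z-t)_+$ and $v_t=(t-z)_+$. For small $c>0$, the element $b=1-cu_t(a)$ has norm at most $1$ and satisfies $bv_t(a)=v_t(a)$. Hence $h(b)^kv_t(a)=v_t(a)$ for all $k$. By (1), either $u_t(a)=0$ or $v_t(a)=0$.

These two conditions define closed sets of parameters $t$ that cover $J$, and each set contains an endpoint. So both conditions hold for some $t$. Then $a-t=u_t(a)-v_t(a)=0$. ∎

**Proof of Theorem A.** Over $\mathbb R$, Lemma 2 shows that every $a\in X'$ has a spectral interval. By Lemma 5, the only connected comonoid is $\mathbb R$. By Proposition 4, every comonoid is $(\ell^1(S),\ell^\infty(S))$ for some set $S$, with $\Delta\delta_s=\delta_s\otimes\delta_s$.

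The vectors $\delta_s$ are exactly the solutions of $\Delta x=x\otimes x$ and $\varepsilon x=1$. So comonoid morphisms correspond to maps of sets. Finally, morphisms $\ell^1(S)\to E$ correspond to maps $S\to B_E$, and hence to comonoid morphisms $\ell^1(S)\to\ell^1(B_E)$. ∎

From now on $\mathbb K=\mathbb C$.

## 5. Proof of Theorem B

### 5.1 The holomorphic exponential

We use the standard fact that a bounded disc-holomorphic map on an open subset of a Banach space is holomorphic. The next lemma adapts the proof of Bohr's $1/3$ theorem [14].

**Lemma 6.** *Let $\varphi$ be a holomorphic map from a plane domain into $B_E$, and let $F:B_E\to Y$ be bounded and disc-holomorphic. Then $F\circ\varphi$ is holomorphic.*

*Proof.* The claim is local. So assume $\varphi(z)=\sum_{n\ge0}c_nz^n$ on the open unit disc, and work near $0$. For $\ell\in B_{E^*}$ and $n\ge1$, Wiener's coefficient inequality gives

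$$|\ell(c_n)|\le1-|\ell(c_0)|^2\le2(1-|\ell(c_0)|).$$

Therefore the affine map $A(w)=c_0+\frac12\sum_{n\ge1}w_nc_n$ sends the open unit ball of $\ell^1$ into $B_E$. The composite $F\circ A$ is bounded and disc-holomorphic on an open set, hence holomorphic.

For $|z|<1/3$, the map $z\mapsto(2z^n)_{n\ge1}$ is holomorphic into that open ball, and its composite with $A$ is $\varphi$. ∎

So there is a category $\mathbf{Hol}$ whose objects are Banach spaces and whose morphisms are the disc-holomorphic maps $B_E\to B_F$. Its finite products are $\ell^\infty$-sums.

By Lemma 1, $E\mapsto G(B_E)$ is left adjoint to the forgetful functor $\mathbf{CBS}_{\mathbb C}\to\mathbf{Hol}$. It is strong symmetric monoidal via $\delta_{(s,t)}\mapsto\delta_s\otimes\delta_t$. This is a linear–non-linear adjunction, so its comonad is an exponential of linear logic [10, §7]. Digging is the map $\delta_s\mapsto\delta_{\delta_s}$. This proves B(1).

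### 5.2 Existence of free exponentials

Fix an object $E$, and consider comonoids $X$ equipped with a morphism $f:X\to E$. We need a terminal such pair.

Call a closed subspace $\mathcal C\subseteq X'$ *stable* if it contains $\varepsilon$ and $f^*E'$, and contains $F\Delta$ for every bounded bilinear form $F$ whose slices lie in $\mathcal C$. Call $(X,f)$ *reduced* if $X'$ is its only stable subspace.

*Step 1: there is at most one morphism into a reduced pair.* Given $g,g':Y\to X$, let $\mathcal C=\{a\in X':ag=ag'\}$. If $F$ has slices in $\mathcal C$, then
$$F(gy,gz)=F(g'y,gz)=F(g'y,g'z),$$
so $F\Delta\in\mathcal C$. Thus $\mathcal C$ is stable, and $g=g'$.

*Step 2: every pair maps to a reduced pair.* Let $\mathcal C$ be the least stable subspace. Let $q:X\to\bar X$ be the Hausdorff completion for the seminorm $\sup_{a\in B_{\mathcal C}}|a(x)|$, and put $\bar X'=\mathcal C$. Stability gives $\|(q\otimes q)\Delta x\|\le\|qx\|$, and shows that $\Delta$, $\varepsilon$ and $f$ descend to morphisms on $\bar X$. The comonoid laws follow by density.

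A bounded form on $X$ with slices in $\mathcal C$ descends to $\bar X$ with the same norm. Hence every stable subspace for $\bar X$ is stable for $X$, and $\bar X$ is reduced.

*Step 3: reduced pairs have bounded cardinality.* Given $x\in X$, choose a sequence $(x_n)$ with $x_0=x$ such that

$$\Delta x_n=\lim_k\sum_{i,j}c^{nk}_{ij}\,x_i\otimes x_j\quad\text{for all }n,$$

where the sums are finite. Such a sequence is obtained by adjoining the needed vectors in countably many rounds. Call the data $((fx_n),(\varepsilon x_n),(c^{nk}_{ij}))$ a *type* of $x$. The possible types form a set depending only on $E$.

Suppose $x$ and $y$ share a type, with sequences $(x_n)$ and $(y_n)$. As in Step 1, the subspace $\{a:a(x_n)=a(y_n)\text{ for all }n\}$ is stable. If $X$ is reduced, it follows that $x=y$. So the cardinality of $X$ is at most the number of types.

Now take the coproduct of a set of representatives of all reduced pairs, and apply Step 2 to it. Every pair maps to the result, uniquely by Step 1. This proves B(2). ∎

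## 6. Proof of Theorem C

Write $B=B_E$, and $B^\circ$ for its interior. By Proposition 4 we may assume that $X$ is connected. We will show that all the functionals $\mu_x$ lie in $G(\Omega)$ for a single suitable set $\Omega\subseteq B$.

### 6.1 A lifting criterion

Call $\Omega\subseteq B$ *tame* in the following three cases:

- $\Omega=B^\circ$;
- $\Omega$ consists of one extreme point of $B$;
- $E$ is finite-dimensional, and $\Omega$ is a nonempty convex set that is open in its complex affine hull.

Tame sets have two approximation properties.

- **(P1)** Every function in the unit ball of $H(\Omega)$, or of $H(\Omega\times\Omega)$, is a pointwise limit of polynomials from that unit ball.
- **(P2)** If $F\in H(\Omega)$ and $t\in\Omega$, then $s\mapsto F((s+t)/2)$ is a uniform limit of polynomials on $\Omega$.

Indeed, for $p\in\Omega$ and $0<r<1$, the function $s\mapsto F(p+r(s-p))$ is a uniform limit of polynomials on $\Omega$. For $B^\circ$ this follows from the Taylor series. In finite dimensions it follows from the Oka–Weil theorem, since compact convex sets are polynomially convex. The same argument applies to $\Omega\times\Omega$.

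By (P1), $G(\Omega)$ is isometrically a closed subspace of the dual of the polynomials normed by $\|\cdot\|_\Omega$. We use this identification below.

**Lemma 7.** *Suppose $\Omega$ is tame and spectral for $f$, and $\mu_x\in G(\Omega)$ for all $x$. Then $f$ has a unique lift to a comonoid morphism $X\to G(B)$.*

*Proof of existence.* The map $g:x\mapsto\mu_x$ is a linear contraction into $G(\Omega)$. Testing on constant and linear polynomials gives $\varepsilon g=\varepsilon$ and $\operatorname{der}\circ g=f$.

For $\Phi\in H(\Omega\times\Omega)$, put $\Phi_g(y,z)=\langle\Phi,gy\otimes gz\rangle$. Whenever $\Phi_g$ is admissible,

$$\Phi_g(\Delta x)=\langle\Phi\circ\operatorname{diag},gx\rangle.\tag{3}$$

For polynomial $\Phi$ this is (2). The general case follows from (P1) and (L).

Given $F\in H(\Omega)$, take $\Phi(s,t)=F((s+t)/2)$. By (P2) and density, every slice of $\Phi$, as a bilinear form on $G(\Omega)$, is a uniform limit of polynomials. Such a limit composed with $g$ lies in $X'$. So $\Phi_g$ is admissible, and (3) gives $g^*F=\Phi_g\Delta\in X'$.

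Thus $g$ is a morphism. Now every $\Phi_g$ is admissible, and (3) says that $g$ preserves $\Delta$. Composing with $G(\Omega)\to G(B)$ gives a lift, which we also call $g$.

*Proof of uniqueness.* Let $\mathcal D$ be the weak\* closure of the polynomials in $H(B)$. It is a subalgebra, closed under bounded pointwise limits. For any other lift $g'$, the algebra homomorphisms $g^*$ and $g'^*$ both send $P$ to $P(f)$. Hence they agree on $\mathcal D$.

For $s\in B$, let $V_s$ be the subspace of vectors $v$ such that $s+\zeta v\in B$ for all small complex $\zeta$. Fix $s_0\in\Omega$ and put

$$\Pi=\{t\in B:t-s_0\in V_{s_0}\cap V_t\}.$$

In the first two tame cases, $\Pi=\Omega$. In the third, $\Pi$ is the interior of $B\cap(s_0+V_{s_0})$ relative to $s_0+V_{s_0}$. In every case $\Pi$ is tame and contains $\Omega$. We show that $1_\Pi\in\mathcal D$, by an argument familiar from Gleason parts.

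Let $t\in B\setminus\Pi$. Label the points $s_0,t$ as $s,s'$ so that $s'-s\notin V_s$. There are $\zeta_n\to0$ and norm-one functionals $\lambda_n$ with $\operatorname{Re}\lambda_n(s+\zeta_n(s'-s))>1$. Consider the affine functions

$$\ell_n=\frac{1+i\operatorname{Im}\lambda_n(s)-\lambda_n}{|\lambda_n(s'-s)|}.$$

They satisfy $\operatorname{Re}\ell_n\ge0$ on $B$, $\ 0\le\ell_n(s)<|\zeta_n|$, and $|\ell_n(s')-\ell_n(s)|=1$.

The functions $1/(1+\ell_n)$ lie in the unit ball of $\mathcal D$. Any weak\* cluster point $F$ satisfies $F(s)=1\ne F(s')$. Then $1_{\{F=1\}}=\lim_k((1+F)/2)^k$ lies in $\mathcal D$ and separates $s_0$ from $t$. Being disc-holomorphic and $\{0,1\}$-valued, it is constant on $\Pi$. Taking complements where necessary, and then the pointwise limit of finite products over $t$, gives $1_\Pi\in\mathcal D$.

By (P1) for $\Pi$, we have $1_\Pi H(B)\subseteq\mathcal D$. Also $g'^*(1-1_\Pi)=g^*(1-1_\Pi)=0$, so both homomorphisms vanish on $(1-1_\Pi)H(B)$. Thus $g=g'$. ∎

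### 6.2 Strict contractions

**Lemma 8.** *For every morphism $f:X\to E$ and $0<r<1$, the functional $\mu_x^r:P\mapsto P(rf)(x)$ lies in $G(B^\circ)$.*

*Proof.* We have $\mu_x^r=\sum_kr^k\theta_k$, where $\theta_k(P)=P_k(f^{\otimes k}\Delta_kx)$. Cauchy's estimate and Lemma 2 give $\|\theta_k\|\le\|x\|$. So it suffices to show that each $\theta_k$ lies in $G(B^\circ)$.

If $\sum\|v_j\|<1$, integration over the torus with normalized measure gives

$$P_k(v_1,\dots,v_k)=\frac1{k!}\int_{\mathbb T^k}P\Big(\sum\zeta_jv_j\Big)\,\bar\zeta_1\cdots\bar\zeta_k\,d\zeta.$$

As a functional of $P$, this is a Bochner integral in $G(B^\circ)$. We obtain a bounded $k$-linear map $E^k\to G(B^\circ)$. Its linearization sends $f^{\otimes k}\Delta_kx$ to $\theta_k$. ∎

Case (c) follows from Lemmas 7 and 8, by writing $f=rf_0$ with $\|f_0\|\le1$.

### 6.3 Uniformly convex spaces

Suppose first that $\ell f=\varepsilon$ for some $\ell\in B_{E^*}$. Then $f(S_\tau)$ lies in $\{s\in B:|1-\ell(s)|\le\tau\}$. By uniform convexity, these sets shrink in norm to an extreme point $s_0$ as $\tau\to0$. By Lemma 2, $\{s_0\}$ is spectral. So $\mu_x=\varepsilon(x)\delta_{s_0}$, and Lemma 7 applies.

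Now suppose that $\ell f\ne\varepsilon$ for all $\ell\in B_{E^*}$.

**Claim.** *If polynomials $R_n$ satisfy $\|R_n\|_B\le1$ and $\|R_n\|_{\rho B}\to0$ for each $\rho<1$, then $R_n(f)\to0$ weakly.*

Fix $y\in B_X$ and $\eta>0$. By Lemma 5 and (J), the functions $\ell\mapsto\|h(\ell f)^k\cdot y\|$ are weak\* continuous on $B_{E^*}$ and decrease to $0$ as $k\to\infty$. By Dini's theorem, there is a $k$ for which this function is at most $\eta$ everywhere.

For each $t\in B$, choose $\ell_t\in B_{E^*}$ with $\ell_t(t)=\|t\|$. If $s,t\in B$ and $\|(s+t)/2\|$ is close to $1$, then $\|t\|$ is close to $1$ and $\|s-t\|$ is small, uniformly in $s,t$. So $\ell_t(s)$ is close to $1$. Hence there is $\rho<1$ such that

$$\|(s+t)/2\|>\rho\quad\Longrightarrow\quad|1-h(\ell_t(s))^k|\le\eta.$$

Put $Q_n(s,t)=R_n((s+t)/2)$. Split $Q_n(\cdot,t)$ using $1=(h\circ\ell_t)^k+(1-(h\circ\ell_t)^k)$. The first part contributes at most $\|h(\ell_tf)^k\cdot y\|\le\eta$ to $\mu_y$. The second part has supremum norm at most $\eta+2\|R_n\|_{\rho B}$. Thus

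$$\sup_{t\in B}|\mu_y(Q_n(\cdot,t))|\le2\eta+2\|R_n\|_{\rho B}.$$

Apply $\mu_z$ in the variable $t$. Since $\eta$ was arbitrary, $Q_n[f](y,z)\to0$ for all $y,z$. These forms have norm at most $1$, so (L) and (2) prove the claim.

Now let $r_n\uparrow1$, and let $P^{(n)}$ be any polynomials bounded by $1$ on $B$. By Cauchy's estimates, the claim applies to $R_n(s)=\frac12\big(P^{(n)}(s)-P^{(n)}(r_ns)\big)$. It follows that $\|\mu_x-\mu_x^r\|\to0$ as $r\to1$. By Lemma 8, $\mu_x\in G(B^\circ)$. Lemma 7 proves case (b).

### 6.4 Finite-dimensional spaces

*Step 1: finding $\Omega$.* Put $N=\bigcap_\tau\overline{f(S_\tau)}$. This is a nonempty compact convex subset of $B$. By Lemma 2 and compactness, it is spectral. By its definition, an affine function $\ell$ with $\ell(f)=0$ vanishes on $N$.

Let $W$ be the complex affine hull of $N$, of dimension $d$. Then $N$ has nonempty interior $\Omega$ in $W$. Otherwise some complex affine function $\ell$, nonconstant on $W$, would be real on $N$. Lemma 5(2) would make $\ell(f)$ a scalar. Then $\ell$ would be constant on $N$, a contradiction.

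So $\Omega$ is tame and spectral. It remains to prove that $\mu_x\in G(\Omega)$.

*Step 2: null sets.* For each $y\in X$, choose by Hahn–Banach a complex measure $\nu_y$ on $N$ that represents $\mu_y$ and has minimal norm. We claim that $|\nu_y|(L\cap N)=0$ for every complex affine subspace $L\subseteq W$ that misses $\Omega$.

Separation gives a complex affine function $\ell$ with $\ell=0$ on $L$ and $\operatorname{Re}\ell>0$ on $\Omega$. Put $Z=N\cap\{\ell=0\}$. The function $a=1/(1+\ell)$ is a uniform limit of polynomials on $N$, is bounded by $1$, and equals $1$ exactly on $Z$. Since $\ell(f)\ne0$, we have $a(f)\ne1$. By Lemma 5(1), for every polynomial $P$,

$$\int_ZP\,d\nu_y=\lim_k\int P\,h(a)^k\,d\nu_y=\lim_k\big(P(f)\,h(a(f))^k\big)(y)=0.$$

So deleting $\nu_y|_Z$ leaves a representing measure. Minimality gives $|\nu_y|(Z)=0$, which proves the claim.

*Step 3: means over simplices.* For $\mathbf s=(s_0,\dots,s_d)\in N^{d+1}$, let $M_{\mathbf s}(P)$ be the mean of $P(\sum\lambda_js_j)$ over $\lambda$ in the standard real simplex. If some vertex $s_j$ lies in $\Omega$, then $M_{\mathbf s}$ is a Bochner integral of point evaluations in $\Omega$, and so lies in $G(\Omega)$.

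Call $\mathbf s$ *good* if its complex affine span meets $\Omega$. In that case there is $p=\sum\beta_js_j\in\Omega$, with complex coefficients satisfying $\sum\beta_j=1$. We use a complex form of Micchelli's identity for simplex splines [15]:

$$M_{\mathbf s}=\sum_j\beta_j\,M_{(s_0,\dots,s_{j-1},\,p,\,s_{j+1},\dots,s_d)}.\tag{4}$$

To prove (4), it suffices to test it on powers of linear forms $\ell$. The Dirichlet integral gives the identity of formal series

$$\sum_k\binom{k+d}{d}M_{\mathbf s}(\ell^k)\,T^k=\prod_j\frac1{1-\ell(s_j)T}.$$

So (4) follows from $\sum_j\beta_j(1-\ell(s_j)T)=1-\ell(p)T$.

By (4), $M_{\mathbf s}\in G(\Omega)$ for every good $\mathbf s$, and clearly $\|M_{\mathbf s}\|\le1$. Keeping $\beta$ fixed while varying $\mathbf s$ shows that the good tuples form an open set. By (4) and dominated convergence, $\mathbf s\mapsto M_{\mathbf s}$ is norm-continuous on that set.

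*Step 4: almost every tuple is good.* The span of a bad tuple is a proper affine subspace of $W$. So some $s_j$ lies in the span of $s_0,\dots,s_{j-1}$, and that span misses $\Omega$. By Step 2 and Fubini's theorem, the bad tuples are null for every product measure $|\nu_{y_0}|\times\dots\times|\nu_{y_d}|$.

Let $\bar P$ be the polynomial $\mathbf s\mapsto M_{\mathbf s}(P)$ on $E^{d+1}$. By Step 3, the functional

$$P\longmapsto\bar P[f](y_0,\dots,y_d)=\int M_{\mathbf s}(P)\,d\nu_{y_0}\cdots d\nu_{y_d}$$

is a Bochner integral in $G(\Omega)$.

By (2), $\mu_x(P)=\bar P[f](\Delta_{d+1}x)$. Moreover $\|\bar P[f]\|\le\|P\|_N$. Approximating $\Delta_{d+1}x$ in norm by finite tensors therefore approximates $\mu_x$ in norm by elements of $G(\Omega)$. So $\mu_x\in G(\Omega)$, and Lemma 7 proves case (a).

### 6.5 Finite sums

The tensor product of commutative comonoids is their categorical product. By Lemma 1, $G(B_{E\oplus_\infty F})=G(B_E)\otimes G(B_F)$. So the universal property passes to finite $\ell^\infty$-sums. This completes the proof of Theorem C. ∎

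## 7. Proof of Theorem D

We use standard facts about operator spaces from [17]. For a related characterization of uniform algebras, see Blecher [16].

Let $X\ne0$ be a comonoid of operator spaces, and put $A=X^*$. The canonical map $A\otimes_{\min}A\to(X\hat\otimes X)^*$ is completely contractive. Hence so is the multiplication $m:A\otimes_{\min}A\to A$. The Haagerup norm dominates the minimal norm, so the Blecher–Ruan–Sinclair theorem makes $A$ a unital operator algebra.

Let $I$ be the injective envelope of $A$, a $C^*$-algebra containing $A$ unitally. Extend $m$ to a complete contraction $m:I\otimes_{\min}I\to I$. This map is unital, hence completely positive.

By rigidity of the envelope, $m(a\otimes1)=a=m(1\otimes a)$ for all $a\in I$. Thus $I\otimes1$ and $1\otimes I$ lie in the multiplicative domain of $m$, and
$$ab=m(a\otimes b)=ba\qquad(a,b\in I).$$
So $I$ is commutative. Therefore $A$ is a minimal operator space, and its predual $X$ is maximal.

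The functor $\operatorname{MAX}$ is fully faithful, strong monoidal, and left adjoint to the forgetful functor to Banach spaces. By what we have just proved, it induces an equivalence between the two categories of comonoids. So the free exponential of an operator space is $\operatorname{MAX}$ of the free exponential of its underlying Banach space. Theorem C finishes the proof. ∎

## 8. Examples and limits

**The qubit.** Formula (1) holds for every space in Theorem C(a) or (b) whose unit sphere contains no nonconstant affine disc. Indeed, an open affine disc in $B$ lies either in $B^\circ$ or in the sphere.

This includes the trace class $T_n$. Suppose the disc $s+\zeta v$ lies in its sphere, and choose a unitary $u$ with $\operatorname{tr}(us)=1$. By the maximum principle, $\operatorname{tr}(u(s+\zeta v))=1$ throughout the disc. So $u(s+\zeta v)\ge0$ for all small complex $\zeta$, which forces $v=0$. Thus (1) describes the dual of the free exponential of the qubit $T_2$ in the model of [9].

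**The limit formula fails.** The proof in [1] uses the Melliès–Tabareau–Tasson limit of symmetric tensor powers [11]. Here that limit gives the wrong object already for $E=\mathbb R$. Every probability measure $\nu$ on $[-1,1]$ defines a point $\big(\int(z,1)^{\otimes n}d\nu\big)_n$ of the limit, and this point determines $\nu$. By Theorem A, only the discrete measures come from $!\mathbb R=\ell^1([-1,1])$.

**What remains open.** If $E$ is a complex coherent Banach space with $E'\ne E^*$, then $G(B_E)$ is not its free exponential. The subspace $\{F\in H(B_E):DF(0)\in E'\}$ is proper and stable, whereas the cofree comonoid of §5.2 is reduced. When $E'=E^*$, Theorem C(c) gives the universal property for all strict contractions. The case $\|f\|=1$ remains open in general, for example for the complex spaces $\ell^1$ and $\ell^\infty$.
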